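\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{defi}[lemma]{Definition}

\begin{document}

\title[Cayley graphs without eigenvalues]{Cayley graphs of indicable groups without eigenvalues: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grigorchuk and Pittet proved that a finitely generated indicable amenable group has a Cayley graph without $l^2$-eigenvalues. Their theorem follows from the equality of the traces of two projections, one oblique and one orthogonal, onto the solutions of the eigenvalue equation in a slab. The proof needs no F{\o}lner sets, no spectral theorem and no von Neumann dimension theory. It applies to non-amenable groups as well, and shows that the $l^2$-mass of a non-zero solution grows at least linearly with the width of the slab.
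\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cayley graphs without eigenvalues}
Let $G$ be a group with a finite generating set $S$. The combinatorial Laplacian of the Cayley graph of $(G,S)$ acts on functions $\varphi:G\to\mathbb C$ by
\[
\Delta\varphi(x)=\varphi(x)-\frac1d\sum_{s\in S}\bigl(\varphi(xs)+\varphi(xs^{-1})\bigr),\qquad d=2|S|.
\]
When can one rule out square-summable eigenfunctions of $\Delta$? Grigorchuk and Pittet \cite[Theorem 1.1]{GriPit} consider groups mapping onto $\mathbb Z$, with all generators but one in the kernel. They exclude finitely supported eigenfunctions in general, and square-summable ones when $G$ is amenable. The following theorem contains both statements.

\begin{theo}\label{theorem: main}(No eigenvalue for indicable groups.)
Let $h:G\to\mathbb Z$ be an epimorphism. Let $S=\{t\}\cup K$ be a finite generating set of $G$, where $h(t)=\pm1$ and $K\subset\operatorname{Ker}(h)$. Suppose $\lambda\in\mathbb C$ and $\varphi:G\to\mathbb C$ satisfy $\Delta\varphi=\lambda\varphi$. Then for all $x\in G$ and all integers $n\geq2$,
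\begin{equation}\label{equation: main}
n\,|\varphi(x)|^2\leq 2\sum_{y:\ |h(y)-h(x)|<n}|\varphi(y)|^2.
\end{equation}
In particular, $\Delta$ has no non-zero eigenfunction in $l^2(G)$, and hence none with finite support.
\end{theo}

The proof has two steps. We give the first one here. The second is Section \ref{section: slabs}, which assumes only the existence of orthogonal projections in a Hilbert space and the Cauchy--Schwarz inequality.

\begin{proof}
First step: the eigenvalue equation is a recurrence. Changing the sign of $h$ if necessary, assume $h(t)=1$. Solving the equation $\Delta\varphi=\lambda\varphi$ at the point $yt^{-1}$ for $\varphi(y)$ gives
\begin{equation}\label{equation: eigenvalue}
\varphi(y)=d(1-\lambda)\varphi(yt^{-1})-\varphi(yt^{-2})-\sum_{k\in K}\bigl(\varphi(yt^{-1}k)+\varphi(yt^{-1}k^{-1})\bigr).
\end{equation}
At each point appearing on the right, $h$ takes the value $h(y)-1$ or $h(y)-2$. So this is a recurrence of order $2$ (Definition \ref{definition: recurrence}).

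Second step: by Theorem \ref{theorem: values}, the solutions of any recurrence of order $2$ satisfy (\ref{equation: main}). If $\varphi\in l^2(G)$, we get $|\varphi(x)|^2\leq2\|\varphi\|^2/n$ for all $n\geq 2$. Hence $\varphi=0$.
\end{proof}

\begin{rema}
Let $A\varphi(x)=\sum_ga_g\varphi(xg)$ be any operator with finitely many non-zero coefficients. Suppose that $h$ has a positive maximum on $\{g:a_g\neq0\}$, attained at a single point. Then $A\varphi=\lambda\varphi$ is again a recurrence of some order, so $A$ has no $l^2$-eigenvalue. This covers the Schr\"odinger operators on the Cayley graph of $(G,S)$ with $G$-invariant weights and potential, and any convention for counting multiple edges.
\end{rema}

The hypothesis on $S$ matters. On the lamplighter group, Theorem \ref{theorem: main} applies to the generating set $\{a,c\}$, where $a$ is the shift and $c$ switches a lamp. For the generating set $\{a,ac\}$, Grigorchuk and \.Zuk \cite{GriZuk} found a set of eigenvalues which is dense in the spectrum.

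\subsection{Earlier proofs and sources of the ideas}
The proof in \cite{GriPit} excludes finitely supported eigenfunctions first. It then bounds the von Neumann trace of a spectral projection by means of F{\o}lner sets, in the manner of Delyon and Souillard \cite{DelSou} and Elek \cite{Elek}.

It is already known that amenability can be dropped. The closest work is by Bordenave \cite[Theorem 1]{Bor}, who also proves logarithmic H\"older continuity of the spectral measure. He strengthens the monotone labelling method of Bordenave, Sen and Vir\'ag \cite{BorSenVir}, and counts dimensions in the von Neumann algebra of a unimodular random graph. Nachmias \cite{Nac} applies monotone labellings to hyperbolic tilings, using a randomly shifted height function reduced modulo a large integer. The absence of eigenvalues in Theorem \ref{theorem: main} can also be deduced from a general theorem of Linnell on zero divisors and right orderable quotients \cite[Theorem 4]{Lin}, for whose statement we rely on \cite[Theorem 2.3]{HugKie}. None of these results is used below.

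We share with \cite{DelSou}, \cite{GriPit} and \cite{Bor} the observation that the eigenvalue equation can be solved level by level. The difference lies in how it is exploited. In \cite{GriPit} and \cite{Bor} one bounds the dimension of a spectral subspace. This requires either an approximation by finite sets or a dimension theory for infinite-dimensional spaces. We consider instead \emph{all} square-summable solutions in a slab $\{0\leq h<n\}$. They form the range of an explicit idempotent: keep the two lowest levels and solve upwards. Its trace is visibly $2$, whatever the value of $n$, and this single computation replaces the dimension count.

Two classical devices enter. Comparing an idempotent with the orthogonal projection onto its range is familiar from Kaplansky's theorem on traces of idempotents in group rings; see \cite{Kap} and \cite{BurVal}. Bounding the value of a function by the diagonal of a projection is the usual reproducing kernel estimate. Our contribution is the short proof obtained by applying them to slabs, together with Inequality (\ref{equation: main}), which we have not seen stated elsewhere.

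\subsection{Perspectives and questions}
The linear growth in (\ref{equation: main}) cannot be improved, as the constant functions on $G=\mathbb Z$ show. Section \ref{section: IDS}, which is not needed for Theorem \ref{theorem: main}, recovers Bordenave's logarithmic estimate for $\Delta$ from the same idempotent, up to constants. Is there an equally elementary argument when $\mathbb Z$ is replaced by an arbitrary right orderable group, as in Linnell's theorem?

\section{Recurrences on slabs}\label{section: slabs}

Let $h:G\to\mathbb Z$ be a homomorphism with kernel $N$, and let $t\in G$ satisfy $h(t)=1$. We call $h(y)$ the \emph{height} of $y$.

\begin{defi}\label{definition: recurrence}(Recurrence.)
A \emph{recurrence of order $r\geq1$} is an equation
\begin{equation}\label{equation: recurrence}
\varphi(y)=\sum_{g\in F}c_g\,\varphi(yg),
\end{equation}
where $F\subset G$ is finite, $c_g\in\mathbb C$, and $-r\leq h(g)\leq-1$ for all $g\in F$.
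\end{defi}

A left translate of a solution is a solution. We fix such a recurrence and an integer $n\geq r$, and consider the \emph{slab}
\[
\Omega=\{y\in G:0\leq h(y)<n\}=\bigsqcup_{j=0}^{n-1}Nt^j.
\]

\subsection{The trace of an invariant operator}
The group $N$ acts unitarily on $l^2(\Omega)$ by left translations. Call a bounded operator $A$ on $l^2(\Omega)$ \emph{invariant} if it commutes with this action. Its entries $A(x,y)=\langle A\delta_y,\delta_x\rangle$ then satisfy $A(kx,ky)=A(x,y)$ for all $k\in N$. Put
\[
\tau(A)=\sum_{j=0}^{n-1}A(t^j,t^j).
\]

\begin{lemma}\label{lemma: trace}(The trace identity.)
If $A$ and $B$ are invariant, then $\tau(AB)=\tau(BA)$.
\end{lemma}

\begin{proof}
Rows and columns of bounded operators are square-summable, so the following sums converge absolutely. By invariance,
\begin{align*}
\tau(AB)&=\sum_{i,j=0}^{n-1}\sum_{k\in N}A(t^i,kt^j)\,B(kt^j,t^i)\\
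&=\sum_{i,j=0}^{n-1}\sum_{k\in N}B(t^j,k^{-1}t^i)\,A(k^{-1}t^i,t^j)=\tau(BA).\qedhere
\end{align*}
\end{proof}

\subsection{Two projections onto the space of solutions}
Let $W$ be the space of those $u\in l^2(\Omega)$ which satisfy (\ref{equation: recurrence}) at every $y$ with $r\leq h(y)<n$. For such $y$, all the points $yg$ with $g\in F$ lie in $\Omega$. The space $W$ is closed and stable under $N$, so the orthogonal projection $P$ onto $W$ is invariant.

\begin{prop}\label{proposition: trace}(The trace equals the order.)
We have $\tau(P)=r$.
\end{prop}

\begin{proof}
For $u\in l^2(\Omega)$, define $Ju$ by induction on the height:
\[
Ju(y)=
\begin{cases}
u(y)&\text{if }0\leq h(y)<r,\\
\sum_{g\in F}c_g\,Ju(yg)&\text{if }r\leq h(y)<n.
\end{cases}
\]
On each level $Nt^j$ with $j\geq r$, the function $Ju$ is a fixed finite linear combination of right translates of its restrictions to lower levels. There are only $n$ levels, so $J$ is a bounded invariant operator.

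By construction $Ju\in W$ for all $u$, and $Ju=u$ for $u\in W$. Hence $PJ=J$ and $JP=P$. Moreover $J(t^j,t^j)=1$ for $j<r$, while $J\delta_{t^j}=0$ for $j\geq r$. Lemma \ref{lemma: trace} gives
\[
\tau(P)=\tau(JP)=\tau(PJ)=\tau(J)=r.\qedhere
\]
\end{proof}

\subsection{The trace bounds the values of a solution}

\begin{theo}\label{theorem: values}(Linear growth of solutions.)
If $\varphi:G\to\mathbb C$ satisfies (\ref{equation: recurrence}) at every point of $G$, then for all $x\in G$,
\[
n\,|\varphi(x)|^2\leq rM,\qquad\text{where}\quad M=\sum_{y:\ |h(y)-h(x)|<n}|\varphi(y)|^2.
\]
\end{theo}

\begin{proof}
We may assume $M<\infty$. For $0\leq j<n$, define $u_j$ on $\Omega$ by $u_j(y)=\varphi(xt^{-j}y)$. Then $\|u_j\|^2\leq M$ and $u_j\in W$. Therefore
\[
|\varphi(x)|^2=|u_j(t^j)|^2=|\langle u_j,P\delta_{t^j}\rangle|^2\leq M\|P\delta_{t^j}\|^2=M\,P(t^j,t^j).
\]
Sum over $j$ and apply Proposition \ref{proposition: trace}.
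\end{proof}

The proof of Theorem \ref{theorem: main} is now complete.

\section{A complement on the integrated density of states}\label{section: IDS}

Let $G$ and $S$ be as in Theorem \ref{theorem: main}. For an interval $I$, let $E_I$ be the corresponding spectral projection of $\Delta$, and put $\mu(I)=\langle E_I\delta_e,\delta_e\rangle$, where $e$ is the identity of $G$. The distribution function of $\mu$ is the integrated density of states. Estimates of the following kind are due to Craig and Simon \cite{CraSim} on lattices, and to Bordenave \cite{Bor} in the present setting.

\begin{prop}(Logarithmic modulus of continuity.)
Let $\lambda\in[0,2]$, $\epsilon>0$ and $I=[\lambda-\epsilon,\lambda+\epsilon]$. For every integer $n\geq2$,
\[
\sqrt{\mu(I)}\leq\sqrt{2/n}+d(2d)^n\epsilon.
\]
Hence $\mu(I)=O(1/\log(1/\epsilon))$ as $\epsilon\to0$, uniformly in $\lambda$.
\end{prop}

\begin{proof}
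Let $\varphi=E_I\delta_e$, so that $\varphi(e)=\|\varphi\|^2=\mu(I)$ and $\|(\Delta-\lambda)\varphi\|\leq\epsilon\|\varphi\|$. Apply Section \ref{section: slabs} to the recurrence (\ref{equation: eigenvalue}), for which $r=2$ and $\sum_g|c_g|\leq2d-1$. Choose $j$ with $P(t^j,t^j)\leq2/n$, and put $u(y)=\varphi(t^{-j}y)$ for $y\in\Omega$.

Define an operator $L$ on $l^2(\Omega)$ by $Lf(y)=\sum_gc_gf(yg)$ for $h(y)\geq2$, and $Lf(y)=0$ otherwise. Then $L^n=0$ and $\|L\|\leq2d-1$. The function $v=(1-L)(u-Ju)$ vanishes on the two lowest levels. On the other levels it equals $u-Lu$, that is,
\[
v(y)=-d\,\bigl((\Delta-\lambda)\varphi\bigr)(t^{-j}yt^{-1}).
\]
Thus $\|v\|\leq d\epsilon\|\varphi\|$. Since $Ju\in W$,
\[
\|u-Pu\|\leq\|u-Ju\|=\Bigl\|\sum_{i=0}^{n-1}L^iv\Bigr\|\leq d(2d)^n\epsilon\|\varphi\|.
\]
It follows that
\[
\|\varphi\|^2=u(t^j)\leq|\langle u,P\delta_{t^j}\rangle|+\|u-Pu\|\leq\bigl(\sqrt{2/n}+d(2d)^n\epsilon\bigr)\|\varphi\|,
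\]
which gives the inequality. For small $\epsilon$, take $n=\lfloor\log(1/\epsilon)/(2\log(2d))\rfloor$ to obtain $\mu(I)\leq4/n+2d^2\epsilon$.
\end{proof}

\end{document}
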